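# Seriation of arbitrary Robinson matrices: the optimal rate in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the seriation of a permuted Robinson matrix observed with noise. The error is the Frobenius distance from the reordered signal to the Robinson class. For Tœplitz and latent position matrices with entries in $[0,A]$, Berenfeld, Carpentier and Verzelen obtained polynomial-time risks of order $\sqrt A\,n^{3/4}$ and $A\,n^{3/4}$, up to logarithms. They left general Robinson matrices open. We give a polynomial-time algorithm whose risk is $O(n^{3/4}\log^{13/4}n)$ for every Robinson matrix, however large its entries. We also prove that no estimator, efficient or not, does better than $n^{3/4}$ on this class. In the two original models, we further remove the logarithmic factor when $A$ is bounded.

## 1 Introduction

### 1.1 Context and motivation

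In seriation, one wants to place $n$ objects on a line so that similar objects are close. The standard model assumes that the similarity matrix $X$ is *pre-Robinson*: in a suitable order, its entries decrease away from the diagonal. We observe $Y=X+E$ with random noise $E$, and we seek an order in which $X$ is nearly Robinson.

Berenfeld, Carpentier and Verzelen [1] studied this problem for Tœplitz and latent position matrices with bounded entries. In these models, consecutive rows are close and the distance between rows is nearly monotone along the order. Their algorithm PINES relies on both properties, and both fail for general Robinson matrices. Without a bound on the entries, one cannot even estimate $X$ consistently. Indeed, a linearly decreasing matrix with steep enough slope remains Robinson under every symmetric entrywise perturbation of the size of the noise.

### 1.2 Related works

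**Noiseless and adversarial seriation.** Pre-Robinson matrices can be reordered in polynomial time [2], and sup-norm fitting has a constant-factor approximation [3]. Under unit-level noise, the latter only gives a Frobenius error of order $n\sqrt{\log n}$.

**Noisy seriation.** The closest work is [1]. For noise level one and entries in $[0,A]$, its Theorems 4 and 8 bound the risk of PINES by
$$A\sqrt n+\sqrt A\,n^{3/4}\log^{1/4}n\quad\text{(Tœplitz)},\qquad A\,n^{3/4}\log^{1/4}n\quad\text{(latent positions)}.$$
Its conclusion asks for a polynomial-time method for general Robinson matrices. Low-degree lower bounds in [1], and in [4] for permuted band matrices, indicate that the exponent $3/4$ is a computational barrier already for bounded entries. Flammarion, Mao and Rigollet [5] study a rectangular model with unimodal columns, for which their estimator is not efficient.

**Noisy seriation under additional conditions.** Positions can be recovered under separation conditions for Tœplitz matrices [6], under average-Lipschitz conditions [7], or under boundary decay conditions for graphons [8]. To our knowledge, no earlier polynomial-time guarantee at the rate $n^{3/4}$ covers all Robinson matrices, even bounded ones.

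### 1.3 Contributions

1. We give a polynomial-time algorithm with risk $O(\sigma n^{3/4}\log^{13/4}n)$ for **every** pre-Robinson matrix, where $\sigma$ is the noise level (Theorem 3). This answers the question of [1] and also removes the dependence on $A$.
2. We prove a minimax lower bound of order $\sigma n^{3/4}$ (Theorem 5). The algorithm is thus optimal up to logarithms among all estimators, without any computational conjecture.
3. In both models of [1], we obtain the risk $O(n^{3/4}\min\{\sqrt A,\log^{13/4}n\})$, which improves their bounds for every $A\ge1$ (Theorem 4).

A logarithmic gap remains between Theorems 3 and 5. We do not close it.

The algorithm collects statements of the form "$z$ is not between $u$ and $v$". It finds a tournament that satisfies them, and sorts this tournament by pivoting. Several ingredients are borrowed:

- Same-side relations appear in [1, 7, 9], and solving them resembles transitive orientation [10].
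- Pivoting on tournaments comes from [11], and monotone rearrangement from [12].
- Comparing rows through partial sums is common in ranking [13] and is also used in [7].
- We use neighborhood averaging [14], a dyadic factorization of threshold vectors as in [15], and singular value bounds as in [16].

The main new point is to split each column into two kinds of levels. On the first kind, entries can be denoised with certified error bounds. On the second kind they cannot, but the relevant columns fall into $O(\log n)$ groups, each lying on one side of the row under study.

### 1.4 Organization of the paper

Section 2 defines the model. Section 3 presents the algorithms and their risks, Section 4 the lower bound, and Section 5 a discussion. Proofs are in the appendix.

**Notation.** We write $X_u$ for a row of $X$, and $\|x\|_B$ for the Euclidean norm of $x$ restricted to $B$. Positive parts and minima of vectors are entrywise. For a permutation matrix $\Pi$, put $\Pi\cdot X=\Pi X\Pi^\top$. The symbols $C$ and $\lesssim$ refer to numerical constants. Throughout, $n\ge2$.

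## 2 Statistical model

A symmetric matrix is *Robinson* if each row is unimodal with its maximum on the diagonal. Let $\mathcal R_n$ be the set of such matrices. We observe
$$Y=X+E,$$
where $\Pi^*\cdot X\in\mathcal R_n$ for some permutation $\Pi^*$. We fix one such permutation and call it the *true order*. The entries of $X$ are arbitrary reals.

As in [1], the $n^2$ entries of $E$ are independent and centered, with $\mathbb E e^{sE_{ij}}\le e^{s^2\sigma^2/2}$ for all $s$. The bound $\sigma$ is known. The laws of the entries are unknown and may differ. The loss is also that of [1]:
$$\ell_2(\hat\Pi)=\inf_{R\in\mathcal R_n}\|\hat\Pi\cdot X-R\|_F .$$

We often use that, if $z$ is between $u$ and $v$ in the true order, then
$$X_{zl}\ge\min(X_{ul},X_{vl})\quad\text{for all }l.\tag{1}$$

Let $Y'=X+E'$ and $Y''=X+E''$ be the symmetric matrices built from the upper and lower triangles of $Y$. They share their diagonal and are otherwise independent.

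## 3 Computational methods for seriation

### 3.1 A generic algorithm: from constraints to an order

A *tournament* chooses one of $u\to z$ and $z\to u$ for each pair of objects. It need not be transitive. We say that $z$ *separates* $u$ from $v$ if $u\to z\to v$ or $v\to z\to u$.

For distinct $u,v,z$, the *constraint* $(u,v\,|\,z)$ requires that $z$ does not separate $u$ from $v$. It is *valid* if the true order satisfies it. Each constraint is a linear equation modulo 2 in the directions of two arcs. Hence Gaussian elimination finds a tournament satisfying any given family of valid constraints.

We then sort by **pivoting**. In the current set $W$, draw a pivot uniformly among the objects with at most $7|W|/8$ in-neighbors and at most $7|W|/8$ out-neighbors in $W$. Place its in-neighbors on its left and its out-neighbors on its right, and recurse on both sides.

Define the violations of a tournament by
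$$\nu_l(u,z)=(X_{ul}-X_{zl})_+\,\mathbf 1\{z\text{ separates }u\text{ from }l\},$$
with $\nu_l(u,z)=0$ unless $u,z,l$ are distinct.

**Proposition 1.** *Pivoting always returns an order with $\ell_2(\hat\Pi)\lesssim n\max_{u,z,l}\nu_l(u,z)$. If numbers $e_u\ge0$ satisfy*
$$\sum_l\nu_l(u,z)^2\le e_u+e_z\quad\text{for all }u\ne z,\tag{2}$$
*then $\mathbb E\,\ell_2(\hat\Pi)^2\lesssim\log^2(n)\sum_ue_u$, where the expectation is over the pivots.*

The algorithm does not need to know the $e_u$.

### 3.2 Construction of the constraints

Divide $Y$ by $\lambda=10\sigma\sqrt{\log n}$. By Lemma 6 below, we can then treat the noise as bounded by one. Put
$$K=\lceil\log_2n\rceil+1,\quad N=\lceil\sqrt n\rceil,\quad\eta=C_1\sqrt n,\quad\tau=C_1\sqrt{n\log n},\quad h=C_3\sqrt n\log^{3/2}n .$$
The constants $C_1,C_2,C_3$ are numerical, and are chosen large enough in this order.

**Type I: single entries.** Impose $(u,l\,|\,z)$ whenever $Y'_{ul}>Y'_{zl}+2$.

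**Type II: weighted sums.** Using only $Y'$, find a matrix $Z$, a symmetric matrix $\Sigma$, and vectors $c_{uz}\in[0,1]^n$ such that, for all $u\ne z$,
$$\begin{gathered}\|Z-Y'\|_{\rm op}\le2\eta,\qquad\operatorname{tr}\Sigma\le4nK^2,\qquad\Sigma-c_{uz}c_{uz}^\top\text{ is positive semidefinite},\\ \|(Z_u-Z_z)_+\|_1\le\langle c_{uz},Y'_u-Y'_z\rangle+2\tau .\end{gathered}\tag{3}$$
This is a convex program. The vector $c_{uz}$ estimates where row $u$ exceeds row $z$. For distinct $u,a,z$, let $L(u,a,z)=\{l\notin\{u,z\}:Y'_{al}>Y'_{zl}+2\}$. Impose $(u,a\,|\,z)$ whenever
$$\sum_{l\in L(u,a,z)}c_{uz}(l)\,(Y''_{ul}-Y''_{zl})>\tau .$$

**Type III: denoised rows.** Put each object in a sample $P$ independently with probability $\sqrt{\log(n)/n}$, and let $V=[n]\setminus P$. For $l\in V$ and $1\le2^k\le|P|$, let $t_{l,k}$ be the $2^k$-th largest of the values $(Y_{pl})_{p\in P}$. Define
$$\rho_l(x)=\min_k|x-t_{l,k}|,\qquad\Phi_l(x)=\operatorname{Leb}\{y\le x:\rho_l(y)\le9\},\qquad F_{ul}=\Phi_l(X_{ul}).$$
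Each $\Phi_l$ is nondecreasing and 1-Lipschitz, so $F$ also satisfies (1). The matrix $F$ retains only the variation of each column near its dyadic quantiles, and it is the matrix that we denoise.

For $p\in P$, let $S_p=\{l\in V:\rho_l(Y_{pl})\le14\}$. Let $\psi$ be the projection onto $[-6,6]$. For distinct $u,w,l\in V$, put
$$\xi_l(p,u,w)=\begin{cases}\psi(Y_{ul}-Y_{wl})\,\psi(Y_{lu}-Y_{lw})&\text{if }l\in S_p,\\ \mathbf 1\{\rho_l(Y_{ul})\le11\}&\text{if }l\notin S_p.\end{cases}$$

Perform $\lceil C_1\log n\rceil$ *runs* with independent coins. A run starts from $U_0=B_1=V$ and has stages $i=1,\dots,K$:

1. Form $U_i$ by deleting each element of $U_{i-1}$ independently with probability $1/K$. For $p\in P$ and distinct $u,w\in U_i$, set $\Gamma(p,u,w)=K\sum_{l\in B_i\setminus U_i}\xi_l(p,u,w)$.
2. For each $u\in U_i$, choose $p\in P$ and $\mathcal N\subset U_i\setminus\{u\}$ with $|\mathcal N|=N$ to minimize $\max_{w\in\mathcal N}\Gamma(p,u,w)$. Let $m_u$ be the minimum, and set $r_u^2=100(m_u)_++C_2\sqrt n\log n$.
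3. With this choice, set for $l\in B_i$
$$\hat X_{ul}=Y_{ul}+\frac{\mathbf 1\{l\in S_p\}}N\sum_{w\in\mathcal N}\psi(Y_{wl}-Y_{ul}),\qquad\hat F_{ul}=\Phi_l(\hat X_{ul}).$$
4. For distinct $u,v,z\in U_i$, impose $(u,v\,|\,z)$ whenever
$$\|(\min(\hat F_u,\hat F_v)-\hat F_z)_+\|_{B_i}>r_u+r_v+r_z .$$
5. Set $B_{i+1}=\{u\in B_i\cap U_i:r_u^2>h\}$.

The radius $r_u$ bounds the error of $\hat F_u$ on $B_i$. Objects with a large radius are denoised again at the next stage, on fewer columns. The deletions provide fresh noise at each stage.

**Output.** Find a tournament satisfying all the constraints, and apply pivoting.

We use a fallback if some step is impossible, or if $n$ is below a numerical constant $n_0$. The fallback keeps only Type I, with the threshold 2 replaced by the smallest $t\ge2$ that makes the constraints satisfiable.

### 3.3 Seriation of general Robinson matrices

**Proposition 2.** *Suppose that $n\ge n_0$ and that the rescaled noise satisfies $|E_{ij}|\le1$ almost surely. With probability at least $1-n^{-8}$, the construction succeeds, all constraints are valid, and every tournament satisfying them obeys (2) with $\sum_ue_u\lesssim n^{3/2}\log^{7/2}n$.*

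**Theorem 3.** *The randomized algorithm above takes only $Y$ and $\sigma$ as input, and runs in time polynomial in $n$ and the bit size of this input. For every pre-Robinson matrix $X$,*
$$\big(\mathbb E\,\ell_2(\hat\Pi)^2\big)^{1/2}\lesssim\sigma\,n^{3/4}\log^{13/4}n .$$

### 3.4 Tœplitz matrices and latent positions

Let $\sigma=1$ and let $A\ge1$ be known. In the Tœplitz model, $X_{ij}=\theta_{|i-j|}$ in the true order, with $\theta$ nonincreasing and $[0,A]$-valued. In the latent position model, $X_{ij}=\varphi(V_i-V_j)$. There $\varphi$ is even, unimodal and $[0,A]$-valued, and the $V_i$ are i.i.d. uniform on $[0,1]$.

**Theorem 4.** *In both models, a polynomial-time estimator satisfies*
$$\mathbb E\,\ell_2(\hat\Pi)\lesssim n^{3/4}\min\{\sqrt A,\ \log^{13/4}n\}.$$

For small $A$, the estimator is PINES applied to a spectral estimate of the distances between rows.

## 4 Information-theoretic lower bound

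**Theorem 5.** *Let the $E_{ij}$ be i.i.d. $\mathcal N(0,\sigma^2)$, and let $n$ exceed a numerical constant. For every estimator $\hat\Pi$, there is a pre-Robinson matrix $X$ with entries in $[0,n\sigma]$ such that*
$$\mathbb E\,\ell_2(\hat\Pi)\gtrsim\sigma n^{3/4}.$$

The construction hides the order of about $n/4$ pairs of rows in differences supported on about $\sqrt n$ unknown columns. It uses the classical sparse mixture argument of signal detection, see [17].

## 5 Discussion

**Statistical and computational limits.** In the two bounded models of [1], inefficient estimators reach $\sqrt n$ up to logarithms, so the exponent $3/4$ appears there as a computational barrier. On the whole Robinson class, Theorems 3 and 5 show that $3/4$ is the statistical exponent and that polynomial time suffices to attain it.

**Symmetric noise.** We use the independence of $E_{ij}$ and $E_{ji}$, which is part of the model of [1]. Symmetric Gaussian noise of known variance reduces to this case: add to $Y$ an independent antisymmetric Gaussian matrix with the same off-diagonal variance. General symmetric noise, as in undirected random graphs, is not covered.

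**The logarithmic factor.** The natural remaining question is whether the risk $C\sigma n^{3/4}$ is attainable for all Robinson matrices. Our method requires all constraints to be valid simultaneously, which costs logarithms. We have not optimized their exponent.

## Appendix A. Probabilistic bounds

"With high probability" means with probability at least $1-n^{-9}$, for $n\ge n_0$ and large enough constants. We use the inequalities of Hoeffding, Bernstein and Chernoff.

We also use the following bound [18, Section 4.4]. An $n\times n$ matrix with independent centered 1-subgaussian entries has operator norm at most $C\sqrt n$, with probability at least $1-4e^{-n}$. The same holds for a symmetric matrix with such entries on and above the diagonal.

**Lemma 6.** *The noise can be coupled with a matrix $\bar E$ of independent centered entries, bounded by $\lambda$, so that $\mathbb P(E\ne\bar E)\le n^{-20}$.*

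*Proof.* We have $\mathbb P(|E_{ij}|>\lambda)\le2n^{-50}$. By Cauchy–Schwarz, the mean $m$ of $E_{ij}\mathbf 1\{|E_{ij}|\le\lambda\}$ satisfies $|m|\le\sqrt2\,\sigma n^{-25}$. Independently, with probability $|m|/(|m|+\lambda)\le n^{-25}$, replace this truncated variable by $-\lambda\operatorname{sign}(m)$. The result is centered and bounded by $\lambda$. A union bound concludes. ∎

## Appendix B. Proofs of Section 3

### B.1 Proof of Proposition 1

In this subsection only, objects are labeled in the *output* order.

**Step 1: the tree.** Consider a set of size $m$. An object with more than $7m/8$ out-neighbors has fewer than $m/8-1$ in-neighbors. If there are $k\ge1$ such objects, counting the arcs among them gives $(k-1)/2<m/8-1$, so $k<m/4$. The same holds with the directions exchanged. Hence at least half of the objects are eligible as pivots.

The recursion defines a binary search tree with at most $D\lesssim\log n$ levels. Let $W_a$ be the set in which $a$ was the pivot. The sets at a given level are disjoint, so
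$$\mathbb E\sum_a|W_a|e_a\le2D\sum_ue_u .\tag{4}$$
Let $\mathcal P(j)$ consist of $j$ and its ancestors. The tournament agrees with the output order on each $\mathcal P(j)$. Put $\nu^*_{jl}=\max_{a,b\in\mathcal P(j)}\nu_l(a,b)$.

**Step 2: violations along a path.** We claim that
$$X_{bl}-X_{al}\le2\nu^*_{jl}\quad\text{whenever }a,b\in\mathcal P(j)\text{ and }l<a<b .\tag{5}$$
We have $a\to b$. If $l\to a$, the left side is at most $\nu_l(b,a)$.

Otherwise $a\to l$, so neither of $a,l$ is an ancestor of the other. Their lowest common ancestor $q$ belongs to $\mathcal P(j)$ and satisfies $l<q<a$. Thus $l\to q\to b$ and $q\to a\to l$, and
$$X_{bl}-X_{al}=(X_{bl}-X_{ql})+(X_{ql}-X_{al})\le\nu_l(b,q)+\nu_l(q,a).$$

**Step 3: making the columns unimodal.** Fix $l$, and process the objects $j>l$ by increasing depth. Let $j^-$ and $j^+$ be the nearest processed objects on the left and on the right of $j$. When they exist, they are ancestors of $j$. Define $\tilde X_{jl}$ as the projection of $X_{jl}$ onto $[\tilde X_{j^+l},\tilde X_{j^-l}]$, a missing endpoint being infinite.

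The resulting sequence is nonincreasing in $j$. By induction on the depth,
$$\min_{a\in\mathcal P(j),\ l<a\le j}X_{al}\ \le\ \tilde X_{jl}\ \le\ \max_{b\in\mathcal P(j),\ b\ge j}X_{bl}.$$
In particular $\tilde X_{jl}\le X_{ll}$, and (5) gives $|\tilde X_{jl}-X_{jl}|\le2\nu^*_{jl}$. Proceed symmetrically for $j<l$, and put $\tilde X_{ll}=X_{ll}$. Every column of $\tilde X$ is now unimodal with its maximum on the diagonal.

**Step 4: restoring symmetry.** On the triangle $\{i\le j\}$, put $G_{ij}=\tilde X_{ji}$ and $H_{ij}=\tilde X_{ij}$. The rows of $G$ are nonincreasing and the columns of $H$ are nondecreasing. Sort each column of $G$ in increasing order, and call the result $R$.

For $i\le j$, the $i$-th smallest entry of column $j+1$ of $G$ is at most the $i$-th smallest of its first $j$ entries. This is in turn at most the $i$-th smallest entry of column $j$. Hence $R_{i,j+1}\le R_{ij}$, and the symmetric extension of $R$ is Robinson.

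Sorting is a contraction for the Euclidean norm, and it leaves $H$ unchanged. On the triangle, therefore,
$$\|R-X\|_F\le\|G-H\|_F+\|H-X\|_F\le\|G-X\|_F+2\|H-X\|_F .$$
It follows that $\ell_2(\hat\Pi)^2\lesssim\|\tilde X-X\|_F^2\lesssim\sum_{j,l}(\nu^*_{jl})^2$, which proves the first assertion. Under (2),
$$\sum_{j,l}(\nu^*_{jl})^2\le\sum_j\sum_{a,b\in\mathcal P(j)}(e_a+e_b)\le2D\sum_a|W_a|e_a ,$$
and (4) proves the second. ∎

### B.2 Constraints of Types I and II

In Sections B.2–B.4, objects are labeled in the *true* order and $|E_{ij}|\le1$. Type I constraints are valid, because $X_{ll}\ge X_{ul}>X_{zl}$ contradicts (1) if $z$ is between $u$ and $l$.

**Lemma 7.** *With high probability, program (3) is feasible and all Type II constraints are valid. Moreover, there are $s_u\ge0$ with $\sum_us_u\lesssim n^{3/2}\log n$ such that, whenever the Type II test does not impose $(u,a\,|\,z)$,*
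$$\sum_{l\in L(u,a,z)}(X_{ul}-X_{zl})_+\le4\tau+s_u+s_z .\tag{6}$$

*Proof.* With high probability, $\|E'\|_{\rm op}\le\eta$, and the sum of any row of $E'$ over any interval is at most $\tau/2$ in absolute value.

**Feasibility.** Let $z<u$ and $\alpha=X_u-X_z$. Then $\alpha_l\le0$ for $l\le z$, $\alpha_l\ge0$ for $l\ge u$, and $\alpha$ is nondecreasing on $[z,u]$. So the indicator $c^*_{uz}$ of some suffix satisfies $\langle c^*_{uz},\alpha\rangle=\|\alpha_+\|_1$. For $z>u$, a prefix has this property.

Let $\Sigma^*=K\sum_I\mathbf 1_I\mathbf 1_I^\top$, where $I$ ranges over the dyadic intervals of $[2^{K-1}]$, intersected with $[n]$. Then $\operatorname{tr}\Sigma^*=nK^2$. A prefix or suffix is a disjoint union of at most $K$ such intervals. By Cauchy–Schwarz, $\Sigma^*-c^*_{uz}c^{*\top}_{uz}$ is positive semidefinite. Hence $(X,\Sigma^*,c^*)$ satisfies (3).

Replacing $\Sigma^*$ by $2\Sigma^*+I_n$ and moving $c^*$ slightly inside the cube gives strict feasibility. The feasible set is bounded and contains a ball of radius inverse polynomial in $n$ and $1+\|Y\|_\infty$. The ellipsoid method therefore finds a feasible point in polynomial time.

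**Quality of a feasible point.** For the point found, put
$$s_u=\|\Sigma^{1/2}E'_u\|+\|(\Sigma^*)^{1/2}(X-Z)_u\| .$$
Since $\|X-Z\|_{\rm op}\le3\eta$, we have $\sum_us_u^2\lesssim\eta^2nK^2$. Hence $\sum_us_u\lesssim n^{3/2}\log n$.

Write $c=c_{uz}$ and $c^*=c^*_{uz}$. For every $x$, we have $|\langle c,x\rangle|\le\|\Sigma^{1/2}x\|$, and likewise for $c^*$ and $\Sigma^*$. Also,
$$\langle c^*,Z_u-Z_z\rangle\le\|(Z_u-Z_z)_+\|_1\le\langle c,Y'_u-Y'_z\rangle+2\tau .$$
Replacing $Z$ and $Y'$ by $X$ yields
$$\sum_l\big[(\alpha_l)_+-c(l)\alpha_l\big]\le2\tau+s_u+s_z .\tag{7}$$
Every summand in (7) is nonnegative, so the bound also holds on any subset of columns.

**The tests.** Given $Y'$, the vector $c$ and the set $L=L(u,a,z)$ are fixed. The noise entries in the test statistic remain independent and centered. By Hoeffding's inequality, with high probability every statistic is within $\tau$ of $\sum_{l\in L}c(l)\alpha_l$.

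If the constraint is imposed, some $l\in L$ has $\alpha_l>0$. This column also has $X_{al}>X_{zl}$, so the constraint is valid by (1). Otherwise $\sum_{l\in L}c(l)\alpha_l\le2\tau$, and (7) gives (6). ∎

### B.3 Constraints of Type III

Put $g=\lceil C\sqrt{n\log n}\rceil$, with $C$ large. An object of $V$ survives a whole run with probability $(1-1/K)^K\ge1/4$, independently of the other objects. Hence, with high probability:

- **(S1)** $|P|\le2\sqrt{n\log n}$.
- **(S2)** Every interval of $g$ objects contains a point of $P$ and, in every run, more than $N$ points of $U_K$.
- **(S3)** Any three objects of $V$ lie together in $U_K$ in at least one run.

For the analysis, define $\tilde\Phi_l(x)=\operatorname{Leb}\{y\le x:\rho_l(y)\le16\}$ and
$$\omega(u,l)=\sum_{1\le j<n,\ |j-u|\le g}\big|\tilde\Phi_l(X_{j+1,l})-\tilde\Phi_l(X_{jl})\big| .$$
The sequence $j\mapsto\tilde\Phi_l(X_{jl})$ is unimodal with values in $[0,32K]$. Therefore, for every $l\in V$,
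$$\sum_u\omega(u,l)\le\Omega:=64K(2g+1)\lesssim\sqrt n\log^{3/2}n .\tag{8}$$

**Lemma 8.** *With high probability, at every stage $i$ of every run and for all $u\in U_i$,*
$$\|\hat F_u-F_u\|_{B_i}^2\le r_u^2\lesssim\sum_{l\in B_i}\omega(u,l)+\sqrt n\log n .\tag{9}$$
*On this event, all Type III constraints are valid and $B_{K+1}=\emptyset$ in every run.*

*Proof.* **Means.** Let $\mu_l(p,u,w)$ be the mean of $\xi_l(p,u,w)$ given $P$ and the rows $(Y_p)_{p\in P}$. Write $\Delta_{wl}=X_{wl}-X_{ul}$.

Suppose that $l\in S_p$. If $|\Delta_{wl}|\le4$, the projection $\psi$ is inactive, and independence gives $\mu_l=\Delta_{wl}^2$. Otherwise $4\le\xi_l\le36$. In both cases,
$$\min(\Delta_{wl}^2,1)\le\mu_l\le36\min(\Delta_{wl}^2,1).\tag{10}$$
For $l\notin S_p$,
$$\mathbf 1\{\rho_l(X_{ul})\le10\}\le\mu_l\le\mathbf 1\{\rho_l(X_{ul})\le12\}.\tag{11}$$

**Concentration.** The set $B_i\subset U_{i-1}$ is determined by $P$, the rows in $P$, the earlier deletions, and the entries having an index in $V\setminus U_{i-1}$. Condition on all of these. The entries in $U_{i-1}\times U_{i-1}$ keep their independent laws.

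Fix $p\in P$ and distinct $u,w\in U_{i-1}$. The variables $K\mathbf 1\{l\notin U_i\}\xi_l(p,u,w)$, for $l\in B_i\setminus\{u,w\}$, are independent. They have means $\mu_l$, variances $O(K)$, and absolute values at most $36K$. Their sum is $\Gamma(p,u,w)$ when $u,w\in U_i$. By Bernstein's inequality and a union bound, with high probability
$$\Big|\Gamma(p,u,w)-\sum_{l\in B_i\setminus\{u,w\}}\mu_l(p,u,w)\Big|\lesssim\sqrt n\log n\tag{12}$$
for all runs, stages and indices.

Next, define $E^u_{wl}=E_{wl}\mathbf 1\{|X_{wl}-X_{ul}|\le4\}$. The indicator is deterministic. Hence $\|E^u\|_{\rm op}\le\eta$ for all $u$, with high probability.

**The radius bounds the error.** Let $p$ and $\mathcal N$ be the choices made for $u$. For $l\in S_p$,
$$\hat X_{ul}-X_{ul}=\frac1N\sum_{w\in\mathcal N}\big[E_{ul}+\psi(Y_{wl}-Y_{ul})\big].$$
The bracket equals $\Delta_{wl}+E_{wl}$ if $|\Delta_{wl}|\le4$. Otherwise its absolute value is at most 7. It therefore equals $E^u_{wl}+b_{wl}$, with $|b_{wl}|\le7\min(|\Delta_{wl}|,1)$.

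The average of any $N$ rows of $E^u$ has norm at most $\eta/\sqrt N$, even if the rows are chosen from the data. Since $\Phi_l$ is 1-Lipschitz,
$$\|\hat F_u-F_u\|^2_{B_i\cap S_p}\le98\max_{w\in\mathcal N}\sum_{l\in B_i\cap S_p}\min(\Delta_{wl}^2,1)+C\sqrt n .$$

For $l\notin S_p$, we have $\hat F_{ul}=\Phi_l(Y_{ul})$. Its error is at most one. The error vanishes if $\rho_l(X_{ul})>10$, since $\Phi_l$ is then constant between $X_{ul}$ and $Y_{ul}$.

We now apply (10), (11) and (12). The two columns $u,w$ contribute only a constant, so
$$\|\hat F_u-F_u\|_{B_i}^2\le100(m_u)_++C\sqrt n\log n\le r_u^2 .$$

**Size of the radius.** By (S2), we can choose $p\in P$ and $N$ objects $w\in U_i\setminus\{u\}$, all in $[u-g,u+g]$. We claim that $\mu_l(p,u,w)\le72\,\omega(u,l)$ for these choices.

If $l\in S_p$, then $\rho_l\le16$ on $[X_{pl}-1,X_{pl}+1]$. Hence $\min(|X_{jl}-X_{pl}|,1)\le\omega(u,l)$ for $j\in\{u,w\}$. This gives $\min(|\Delta_{wl}|,1)\le2\omega(u,l)$, and (10) proves the claim.

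If $l\notin S_p$ and $\mu_l>0$, then $\rho_l(X_{pl})>13$ and $\rho_l(X_{ul})\le12$. The segment between these two entries has length more than one, and $\rho_l\le16$ on the unit part of it adjacent to $X_{ul}$. Thus $\omega(u,l)\ge1\ge\mu_l$.

The claim, (12) and the minimality of $m_u$ give the second inequality of (9).

**Consequences.** If $z$ is between $u$ and $v$, then $\min(F_u,F_v)\le F_z$. The statistic in step 4 is then at most $r_u+r_v+r_z$, which proves validity.

By (8), at most $|B_i|/2$ objects have $\sum_{l\in B_i}\omega(u,l)>2\Omega$. For $C_3$ large enough, all the others have $r_u^2\le h$. Hence $|B_{i+1}|\le|B_i|/2$, and $|B_{K+1}|\le n2^{-K}<1$. ∎

### B.4 Proof of Proposition 2

Work on the events of Lemmas 7 and 8 and on (S1)–(S3). Fix a tournament satisfying all the constraints, and fix $u\ne z$. By symmetry, assume that $z<u$.

Write $\nu_l=\nu_l(u,z)$ and $\Lambda=\{l:\nu_l>0\}$. Every $l\in\Lambda$ satisfies $l>z$, because $X_{ul}>X_{zl}$. The Type I constraints give $\nu_l\le4$.

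If $u$ or $z$ belongs to $P$, we simply use $\sum_l\nu_l^2\le16n$. Assume from now on that $u,z\in V$. The columns in $P$ contribute at most $16|P|$. We split $\Lambda\cap V$ into three classes.

**Near columns: $X_{zl}>t_{l,0}+5$.** A point $p\in P\cap[z,l]$ would satisfy $Y_{pl}\ge X_{zl}-1>t_{l,0}$, which is impossible. By (S2), there are at most $g$ near columns. They contribute at most $16g$.

**Steep columns: $X_{zl}<t_{l,0}$ and $\rho_l(X_{zl})>5$.** Let $k$ be the largest index with $t_{l,k}>X_{zl}$. Consider the intervals
$$I=\{w:X_{wl}\ge t_{l,k}-1\}\subset I'=\{w:X_{wl}\ge X_{zl}\}.$$
The interval $I$ contains $l$ and at least $2^k$ points of $P$. It does not contain $z$, so it lies to the right of $z$.

The interval $I'$ contains $z$ and fewer than $2^{k+1}$ points of $P$. This is clear if $|P|<2^{k+1}$. Otherwise, each $p\in I'\cap P$ has $Y_{pl}\ge X_{zl}-1>t_{l,k+1}$.

So $I\cap P$ is a block of at least $2^k$ consecutive sample points among the first $2^{k+1}-1$ to the right of $z$. It must contain the $2^k$-th sample point to the right of $z$, which we call $a_k$. **This point does not depend on $l$.** Furthermore,
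$$Y'_{a_kl}-Y'_{zl}\ge t_{l,k}-X_{zl}-3>2 .$$
Thus $l\in L(u,a_k,z)$, and the Type I constraint $(a_k,l\,|\,z)$ was imposed. Since $z$ separates $u$ from $l$, it also separates $u$ from $a_k$. Hence the Type II test did not impose $(u,a_k\,|\,z)$, and (6) applies. Summing over the at most $K$ values of $k$, steep columns contribute at most
$$4K(4\tau+s_u+s_z).$$

**Flat columns: $\rho_l(X_{zl})\le5$.** Here $\rho_l\le9$ on $[X_{zl},X_{ul}]$, so $F_{ul}-F_{zl}=\nu_l$.

By (S3), there is a run in which $u,z,l\in U_K$. Since $B_{K+1}=\emptyset$, at some stage $i$ of this run we have $l\in B_i$ and $r_l^2\le h$. There are $O(\log^2n)$ pairs of a run and a stage. Fix one with $u,z\in U_i$, and let $H$ be the set of flat columns $l\in B_i\cap U_i$ with $r_l^2\le h$.

Split $H$ into $H^+=H\cap(u,n]$ and $H^-=H\cap(z,u)$. For each nonempty $H^\pm$, let $v$ be its element nearest to $u$. For every $l\in H^\pm$, the object $v$ lies weakly between $u$ and $l$. Hence $F_{vl}\ge F_{ul}$, and
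$$\min(F_{ul},F_{vl})-F_{zl}=\nu_l .$$
Since $v\in\Lambda$, the object $z$ separates $u$ from $v$. So step 4 did not impose $(u,v\,|\,z)$. By (9),
$$\sum_{l\in H^\pm}\nu_l^2\le4(r_u+r_v+r_z)^2\lesssim\bar\omega_u+\bar\omega_z+h,\qquad\text{where }\bar\omega_u=\sum_{l\in V}\omega(u,l).$$
Flat columns therefore contribute at most $C\log^2(n)\,(\bar\omega_u+\bar\omega_z+h)$.

**Conclusion.** The quantities $g$, $|P|$ and $K\tau$ are all $O(h)$. Hence (2) holds with
$$e_u=C\Big[\log^2(n)\,(\bar\omega_u+h)+Ks_u+n\mathbf 1\{u\in P\}\Big].$$
By (8), Lemma 7 and (S1), $\sum_ue_u\lesssim n^{3/2}\log^{7/2}n$. ∎

### B.5 Proof of Theorem 3

All steps take polynomial time. In particular, step 2 of a run only requires sorting the values $\Gamma(p,u,\cdot)$ for each $p$. The fallback examines at most $n^3$ thresholds.

Return to the original scale. The Type I constraints are valid once their threshold is at least $2\|E\|_\infty$. So, with or without the fallback, the tournament satisfies $\nu_l(u,z)\le4\max(\lambda,\|E\|_\infty)$. By Proposition 1, we always have
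$$\ell_2(\hat\Pi)\lesssim n(\lambda+\|E\|_\infty).\tag{13}$$
Since $\mathbb E\|E\|_\infty^4\lesssim\lambda^4$, this proves the theorem for $n<n_0$.

For $n\ge n_0$, apply Proposition 2 to $(X+\bar E)/\lambda$, with $\bar E$ from Lemma 6. Outside an event of probability $2n^{-8}$, we have $E=\bar E$ and the conclusion of Proposition 2 holds. Proposition 1 then bounds the conditional mean of $\ell_2(\hat\Pi)^2$ by
$$C\lambda^2n^{3/2}\log^{11/2}n\lesssim\sigma^2n^{3/2}\log^{13/2}n .$$
By (13) and Cauchy–Schwarz, the exceptional event contributes $O(\lambda^2n^{-2})$. ∎

### B.6 Proof of Theorem 4

By Theorem 3, we may assume that $n$ is large and that $A\le\log^{13/2}n$. Here $Y$ is not rescaled, and objects are labeled in the true order. We use two results of [1].

**(a)** [1, Theorem 2]. Let a distance $d$ satisfy $d(i,i+1)\le\delta$, and $d(i,j)\le\sqrt2\,d(i,k)$ whenever $j$ is between $i$ and $k$. Given $\delta$, $\varepsilon$ and $\hat d$ with $\|\hat d-d\|_\infty\le\varepsilon$, PINES returns an order in polynomial time. Up to reversal, the object $\pi(i)$ in position $i$ satisfies $d(\pi(i),i)\lesssim\delta+\varepsilon$ for all $i$.

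**(b)** [1, Appendix B]. In the Tœplitz model, let $d(i,j)=\|X_i-X_j\|$. In the latent model, let $d(i,j)^2=n\int_0^1(\varphi(v-V_i)-\varphi(v-V_j))^2dv$. Both satisfy the $\sqrt2$ condition in (a). Moreover, $d(i,j)^2$ is at most $2A^2|i-j|$ in the first model and $2A^2n|V_i-V_j|$ in the second.

**Nearby rows.** Put $\varepsilon_0=\sqrt A\,n^{1/4}$ and $M=\lceil\sqrt n/A\rceil$. In the latent model, the following hold with high probability:

- Consecutive positions are within $C\log(n)/n$ of each other.
- Each position has $M$ others within distance $CM/n$.
- $\big|\|X_i-X_j\|-d(i,j)\big|\lesssim A\sqrt{\log n}\lesssim\varepsilon_0$ for all $i,j$.

The last point is Bernstein's inequality given the two positions, applied to summands in $[0,A^2]$. Thus, in both models, we can take $\delta=C\varepsilon_0$, and each row of $X$ has $M$ rows within Euclidean distance $C\varepsilon_0$.

**Spectral projection.** Let $Q$ project onto the eigenvectors of $Y'$ whose eigenvalues exceed $2\eta$ in absolute value. With high probability $\|E'\|_{\rm op}\le\eta$, and then $\|(I_n-Q)X\|_{\rm op}\le3\eta$. Comparing $X_i$ with the average of its $M$ nearby rows gives
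$$\|(I_n-Q)X_i\|\le C\varepsilon_0+3\eta/\sqrt M\lesssim\varepsilon_0 .$$

To bound the rank of $Q$, note that $\sum_j\|X_{j+1}-X_j\|_1\le2An$. The rows can thus be cut into at most $k+1$ blocks of $\ell_1$-diameter at most $2An/k$. Replacing each row by the first row of its block costs at most $2A^2n^2/k$ in squared Frobenius norm. The $(2k+1)$-th singular value of $X$ is therefore at most $\sqrt2An/k$. Taking $k=\lceil2An/\eta\rceil$, Weyl's inequality gives $\operatorname{rank}Q\lesssim A\sqrt n$.

Given $Y'$, the off-diagonal entries of $E''_i$ are independent and subgaussian. We use a net of the unit sphere in the range of $Q$, and bound the diagonal entry by $C\sqrt{\log n}$. With high probability,
$$\|QE''_i\|\lesssim\sqrt{\operatorname{rank}Q+\log n}\lesssim\varepsilon_0\quad\text{for all }i .$$

**Conclusion.** The estimate $\hat d(i,j)=\|Q(Y''_i-Y''_j)\|$ is uniformly within $C\varepsilon_0$ of $d$. By (a) and the symmetry of $X$,
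$$\ell_2(\hat\Pi)\le2\Big(\sum_i\|X_{\pi(i)}-X_i\|^2\Big)^{1/2}\lesssim\sqrt A\,n^{3/4}.$$
If PINES fails, return any order. The loss never exceeds $An$, so the exceptional event is negligible. ∎

## Appendix C. Proof of Theorem 5

By scaling, take $\sigma=1$.

**The prior.** Let $m=\lfloor n/4\rfloor$ and $\mathcal L=\{2m+1,\dots,n\}$. Set $x_{2i-1}=x_{2i}=i$ for $i\le m$, and $x_l=l$ for $l\in\mathcal L$. Start from the matrix $X^0_{uv}=n-|x_u-x_v|$.

Independently for each $i\le m$, draw $\zeta_i$ uniformly in the pair $\{2i-1,2i\}$. Also draw $S_i\subset\mathcal L$ by including each element with probability $\theta=1/(20\sqrt n)$. Form $X$ by adding one to the entries $(\zeta_i,l)$ and $(l,\zeta_i)$ for $l\in S_i$.

Order the objects by $x$, with $\zeta_i$ second in its pair. The unit steps of $X^0$ absorb the perturbations, so $X$ is Robinson in this order. Its entries lie in $[0,n]$.

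**From an order to guesses.** If an order puts $z$ between $u$ and $v$, the entries $(u,v)$ and $(z,v)$ contribute at least $(X_{uv}-X_{zv})_+^2/2$ to its squared loss. Two situations therefore force $\ell_2^2\ge m^2/2$:

- An element $l\in\mathcal L$ lies between the members $u,u'$ of a pair. Then $X_{uu'}-X_{lu'}\ge m$.
- A member $z$ of a pair lies between two elements of $\mathcal L$. Then it lies between some $l$ and $l+1$ in $\mathcal L$, and $X_{l,l+1}-X_{z,l+1}\ge m$.

In these situations, let $\hat\zeta_i=2i$ for all $i$. Otherwise, for each pair, $\mathcal L$ lies entirely on one side of both members, and we let $\hat\zeta_i$ be the member nearer to $\mathcal L$. If $\hat\zeta_i\ne\zeta_i$, each $l\in S_i$ then contributes at least $1/2$ to the squared loss. These contributions use disjoint entries.

Let $T$ count the indices $i$ with $\hat\zeta_i\ne\zeta_i$ and $|S_i|\ge\theta n/4$. Since $T\le m$ and $\theta n\le4m$, in all cases
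$$\ell_2(\hat\Pi)^2\ge T\theta n/8 .$$

**Testing.** Under the prior, $\zeta_i$ affects only the entries between pair $i$ and $\mathcal L$, and these are independent of all other entries. Let $\mathbb P_0$ be their law without perturbation. For either value of $\zeta_i$, their law satisfies
$$\chi^2(\mathbb P_{\zeta_i},\mathbb P_0)=\big(1+\theta^2(e^2-1)\big)^{|\mathcal L|}-1\le0.02 .$$
The two laws are thus within total variation distance $0.16$ of each other, and $\mathbb P(\hat\zeta_i\ne\zeta_i)\ge0.42$.

For large $n$, we have $\mathbb P(|S_i|<\theta n/4)\le0.1$. Hence $\mathbb ET\ge0.3m$. Using $\sqrt T\ge T/\sqrt m$,
$$\mathbb E\,\ell_2(\hat\Pi)\ge0.3\sqrt{m\theta n/8}\gtrsim n^{3/4}.$$
This bounds the average risk under the prior, so some matrix in its support has at least this risk. ∎
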